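\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\mathsf{t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Wiener--Hopf inequalities for random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G50; secondary 60G51, 60G52, 17B01}
\keywords{Random walk, exit time, Wiener--Hopf factorisation, subordination, index of a cone, free Lie algebra}

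\begin{document}

\begin{abstract}
We consider an arbitrary random walk in $\bbR^d$ killed on leaving a cone, or any other Borel set. We represent its survival up to a geometric time as a decreasing event for a Poisson process of cycles, which extends the Spitzer--Baxter identity beyond half-spaces. We deduce that the multiplicativity of the Wiener--Hopf factorisation persists in every domain in the form of two sharp inequalities, one for products and one for fractional powers of the symbol. In particular, $\gamma$-stable subordination of any L\'evy process gives a mean exit time which is at least the $\gamma$-th power of the original one. As an application we prove that, for every open cone, the exponent $\beta/\alpha$ governing the exit times of isotropic $\alpha$-stable processes and walks is non-decreasing in $\alpha$. We find its limit as $\alpha\to0$ and bound it by the Brownian exponent.
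\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
A one-dimensional random walk killed on leaving a half-line is described by the Wiener--Hopf factorisation and by the identities of Sparre Andersen, Spitzer and Baxter. These identities are lost when a half-space is replaced by another cone. The theory of walks in cones has therefore been built on approximation by the limiting process, see \cite{DW} for finite variance and \cite{CDPW} for the stable case. In this paper we show that a substantial part of fluctuation theory survives for every walk and in every domain. We then use it to study the exponent which approximation arguments leave undetermined.

Let $S(n)=X(1)+\ldots+X(n)$, where the $X(i)$ are independent copies of a random vector $X$ in $\bbR^d$. For a Borel set $K\subset\bbR^d$ and $x\in\bbR^d$ put
\[
\tau_x=\inf\{n\ge1:\ x+S(n)\notin K\}.
\]
Cygan, Denisov, Palmowski and Wachtel \cite{CDPW} treated right circular cones $K$ and increments whose density is close to the isotropic $\alpha$-stable one, $\alpha\ne1$. They proved that
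\begin{equation}\label{eq:CDPW}
\bbP(\tau_x>n)\sim\varkappa\,V(x)\,n^{-\beta/\alpha},\quad n\to\infty,
\end{equation}
with $V$ harmonic for the killed walk. Here $\beta=\beta(K,\alpha)\in[0,\alpha)$ is the \emph{index of the cone}, that is, the degree of homogeneity of its Martin kernel $M$ with pole at infinity \cite[Theorem 3.2]{BB}. It equals $\alpha/2$ for a half-space and is not known explicitly for general circular cones.

To state our results we incorporate geometric killing into the step distribution. For $s\in(0,1)$ let $\mu=s\,\bbP(X\in\cdot)$, and define the killed Green measure and its total mass by
\begin{equation}\label{eq:green}
g_\mu(\ud z)=\sum_{n\ge0}s^n\,\bbP(\tau_x>n,\ S(n)\in\ud z),\qquad G_\mu=g_\mu(\bbR^d).
\end{equation}
Together with $g_0=\delta_0$, this defines $g_\mu$ for every non-negative measure $\mu$ of mass less than one. The set $K$ and the point $x$ are fixed and suppressed in the notation. For $\gamma\in(0,1)$ put
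\begin{equation}\label{eq:sibuya}
\mu^{(\gamma)}=\delta_0-(\delta_0-\mu)^\gamma=\sum_{n\ge1}a_n\mu^{*n},
\quad\text{where}\quad\sum_{n\ge1}a_nz^n=1-(1-z)^\gamma .
\end{equation}
The $a_n$ are positive, and $\mu^{(\gamma)}$ describes the walk observed at renewal times whose gaps have the law $(a_n)$. If $X$ is centred with identity covariance, this produces a walk attracted to the isotropic $2\gamma$-stable law.

When $x=0$ and $K=\{z:\ v\cdot z>0\}$, the Spitzer--Baxter identity \cite{Spitzer}, \cite[Chapter XVIII]{Feller} reads
\begin{equation}\label{eq:SB}
\int e^{i\xi\cdot z}g_\mu(\ud z)=\exp\Big(\sum_{n\ge1}\frac1n\int_Ke^{i\xi\cdot z}\mu^{*n}(\ud z)\Big).
\end{equation}
The exponent is linear in $\log(\delta_0-\mu)$. Hence $g_\mu$ depends multiplicatively on $\delta_0-\mu$. Our first result says what remains of this in an arbitrary set.

\begin{theorem}\label{thm:walk}
Let $K\subset\bbR^d$ be a Borel set, let $x\in\bbR^d$, and let $\mu,\mu_1,\mu_2$ be non-negative measures of mass less than one.
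\begin{enumerate}
\item[(a)] If $\delta_0-\mu=(\delta_0-\mu_1)*(\delta_0-\mu_2)$, then
\[
g_\mu\le g_{\mu_1}*g_{\mu_2},\qquad\text{and in particular}\qquad G_\mu\le G_{\mu_1}G_{\mu_2}.
\]
\item[(b)] For every $\gamma\in(0,1)$,
\[
G_{\mu^{(\gamma)}}\ge (G_\mu)^\gamma .
\]
\end{enumerate}
\end{theorem}

By \eqref{eq:SB}, both statements are equalities for every $\mu$ when $x=0$ and $K=\{z:\ v\cdot z>0\}$. Part (a) applies, for instance, to the two ladder walks of $S(n)$ in any direction, and this direction need not be related to $K$.

We turn to continuous time. Let $Z(t)$ be a L\'evy process in $\bbR^d$ with $\bbE e^{i\xi\cdot Z(t)}=e^{-t\Psi(\xi)}$, let $D$ be an open set and $x\in D$. For a Bernstein function $\phi\not\equiv0$, let $T$ be an independent, possibly killed, subordinator with Laplace exponent $\phi$. The process $Z(T(t))$ has exponent $\phi(\Psi)$. We write $u_\phi(x)\in(0,\infty]$ for the mean time until $x+Z(T(t))$ leaves $D$ or is killed.

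\begin{theorem}\label{thm:levy}
For every L\'evy process $Z$, every open set $D$ and every $x\in D$ the following holds.
\begin{enumerate}
\item[(a)] If $\phi_1$, $\phi_2$ and $\phi=\phi_1\phi_2$ are non-zero Bernstein functions, then $u_\phi(x)\le u_{\phi_1}(x)\,u_{\phi_2}(x)$.
\item[(b)] For every non-zero Bernstein function $\phi$ and $\gamma\in(0,1)$, $u_{\phi^\gamma}(x)\ge u_\phi(x)^\gamma$.
\end{enumerate}
\end{theorem}

The next result concerns the exponent in \eqref{eq:CDPW}. Let $\tau_x^Z$ be the exit time of $x+Z(t)$ from $D$, and put
\[
\theta_x(\Psi)=\sup\{r\ge0:\ \bbE(\tau^Z_x)^r<\infty\}.
\]
By an open cone we mean a non-empty open set $K\subset\bbR^d$, $d\ge2$, with $rK=K$ for all $r>0$. Let $\Sigma=K\cap\mathbb S^{d-1}$, and let $\sigma(K)\in(0,1]$ be the normalised surface measure of $\Sigma$. Let $p(K)\ge0$ be the largest root of $p(p+d-2)=\lambda_1(\Sigma)$, where $\lambda_1(\Sigma)$ is the bottom of the Dirichlet spectrum of the spherical Laplacian. For smooth connected $\Sigma$, the Brownian exit time from $K$ has a tail of order $t^{-p(K)/2}$, see \cite{DeB87,BS}.

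\begin{theorem}\label{thm:index}
For every L\'evy process, every open set $D$, every $x\in D$ and $\gamma\in(0,1)$,
\begin{equation}\label{eq:theta}
\theta_x(\Psi)\ge\min\{1,\theta_x(\Psi^\gamma)\}.
\end{equation}
For every open cone $K$ the function $\alpha\mapsto\beta(K,\alpha)/\alpha$ is non-decreasing on $(0,2)$, and
\begin{equation}\label{eq:range}
1-\sigma(K)=\lim_{\alpha'\to0}\frac{\beta(K,\alpha')}{\alpha'}\le\frac{\beta(K,\alpha)}{\alpha}\le\frac{p(K)}2 .
\end{equation}
\end{theorem}

Thus, in every cone, heavier tails can only slow down the decay in \eqref{eq:CDPW}. For a planar wedge of angle $\omega$ we obtain
\[
1-\frac{\omega}{2\pi}\le\frac\beta\alpha\le\frac{\pi}{2\omega},\qquad 0<\alpha<2 .
\]
The two bounds differ by $(\pi-\omega)^2/(2\pi\omega)$, so they determine the index to first order around the half-plane, uniformly in $\alpha$.

Behind these theorems is an exact identity. A \emph{cycle} of length $k$ is a $k$-tuple $((z_1,u_1),\ldots,(z_k,u_k))$ of points of $\bbR^d\times[0,1]$, considered up to cyclic shifts. We call the $z_j$ its steps and the $u_j$ its labels. Let $\Lambda$ be the measure on cycles induced by
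\[
\sum_{k\ge1}\frac1k\,(\mu\otimes\mathrm{Leb})^{\otimes k}.
\]
Its mass is $-\log(1-s)$. Let $\Pi$ be a Poisson process with intensity $\Lambda$. For a finite collection $\pi$ of cycles, $L(\pi)$ denotes the total length and $S(\pi)$ the sum of all the steps. A set of such collections is \emph{decreasing} if it is closed under the removal of cycles.

\begin{theorem}\label{thm:poisson}
For every Borel set $K$ and every $x\in\bbR^d$ there is a measurable decreasing set $\cD$, not depending on $\mu$, such that $x+S(\pi)\in K$ for all non-empty $\pi\in\cD$, and
\begin{equation}\label{eq:poisson}
\bbP\big(\Pi\in\cD,\ L(\Pi)=n,\ S(\Pi)\in\ud z\big)=(1-s)s^n\,\bbP(\tau_x>n,\ S(n)\in\ud z),\quad n\ge0 .
\end{equation}
\end{theorem}

For a half-space and $x=0$ one may take for $\cD$ the event that the sum over each cycle lies in $K$. Then \eqref{eq:poisson} is a restatement of \eqref{eq:SB}.

\subsection{Comments on the assumptions and the method}
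No moments, density, symmetry or regularity of the boundary are required in Theorems \ref{thm:walk}, \ref{thm:levy} and \ref{thm:poisson}. Moving boundaries are covered by treating time as an additional coordinate. What is essential is that the increments are independent and identically distributed. For a Markov chain which makes one random step and then stays put, the analogue of Theorem \ref{thm:walk}(b) fails as $s\to1$.

The usual way to compare $Z$ with $Z\circ T$ is to kill first and subordinate afterwards. For $\gamma$-stable $T$ this bounds the mean exit time of $Z\circ T$ from below by $\bbE(\tau_x^Z)^\gamma/\Gamma(1+\gamma)$. That bound is of the wrong order near the boundary, already for Brownian motion in a ball. Theorem \ref{thm:levy}(b) places the power outside the expectation, and in this example it gives the correct order $\dist(x,D^c)^\gamma$.

We now describe the method. Given $n$ increments, consider the $n!$ words obtained by ordering them. The words along which the walk leaves $K$ span a right ideal of the free associative algebra. This algebra has a second basis, the Poincar\'e--Birkhoff--Witt basis, whose elements are products of Lie brackets, one for each cycle of a permutation. In that basis the algebra is commutative up to terms with fewer cycles. Consequently the leading terms of a right ideal are closed under adding cycles, and their complement is the decreasing set $\cD$.

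A factorisation of $\delta_0-\mu$ lifts to a splitting of the free Lie algebra into two subalgebras. In terms of $\Pi$, a fractional power of $\delta_0-\mu$ corresponds to a thinning. Theorem \ref{thm:walk} then follows from the monotonicity of $\cD$.

We do not obtain a closed formula for $\beta$, and we do not decide when the monotonicity in Theorem \ref{thm:index} is strict.

\subsection{Literature overview}
The link between one-dimensional fluctuations and the cycles of a random permutation goes back to Spitzer \cite{Spitzer}. Its Poisson form describes the faces of the concave majorant, see Abramson and Pitman \cite{AP}. In higher dimensions, Greenwood and Shaked \cite{GS} studied factorisations attached to convex cones. Exact formulas are available for the probability that the convex hull of the walk contains the origin \cite{KVZ}. Bolotin and Zaporozhets \cite{BZ} recently expressed this probability through sums over cycles, without symmetry assumptions. These results depend on convexity, whereas our $K$ is arbitrary.

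The exponent of a stable process in a cone was studied by DeBlassie \cite{DeB90} and by Ba\~nuelos and Bogdan \cite{BB}. Exact tail asymptotics in Lipschitz cones are due to Bogdan, Palmowski and Wang \cite{BPW}, and narrow cones are treated in \cite{BSS}. The earlier work closest to Theorem \ref{thm:index} is by Terracini, Tortone and Vita \cite{TTV}. They studied the monotonicity of $\beta$ itself in $\alpha$ and showed that $\beta\to\min\{p(K),2\}$ as $\alpha\to2$. Monotonicity of $\beta/\alpha$ is a stronger property, and \eqref{eq:theta} also covers asymmetric and anisotropic stable processes. Theorem \ref{thm:levy}(b) may be viewed as a pointwise counterpart, without symmetry, of the upper bounds for eigenvalues of subordinate processes in Chen and Song \cite{CS}.

Several of our tools are classical. Lemma \ref{lem:pbw} is the multilinear Poincar\'e--Birkhoff--Witt theorem \cite{Reut}. Lemma \ref{lem:lazard} is a form of Lazard elimination for the bisections of Sch\"utzenberger and Viennot, see \cite[Chapter 5]{Loth}, where the relation with Spitzer's factorisation is also explained. Passing to leading terms is Macaulay's device from commutative algebra. Lemma \ref{lem:ifra} is a Poisson version of the IFRA closure theorem of reliability theory \cite{BlSa}. The discretisation in Subsection \ref{sec:levy} is the discrete subordination of Bendikov and Saloff-Coste \cite{BSC}. We prove the three lemmas in the form in which we need them.

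\subsection{Organisation of the paper}
Section \ref{sec:prel} contains the algebraic facts and an inequality for Poisson processes. In Section \ref{sec:event} we construct $\cD$ and prove Theorem \ref{thm:poisson}. Theorems \ref{thm:walk} and \ref{thm:levy} are proved in Section \ref{sec:ineq}, and Theorem \ref{thm:index} in Section \ref{sec:index}.

\section{Preliminaries}\label{sec:prel}

\subsection{Ordered products of Lie elements}
Let $I$ be a finite totally ordered set, whose elements we call letters. For $B\subset I$ let $\cA_B$ be the real vector space whose basis consists of the $|B|!$ words using each letter of $B$ exactly once. In particular, $\cA_\emptyset=\bbR$. If $B\cap B'=\emptyset$, concatenation defines a bilinear product $\cA_B\times\cA_{B'}\to\cA_{B\cup B'}$. Only products of this kind will occur.

Put $[a,b]=ab-ba$. For $B\ne\emptyset$ let $\cL_B\subset\cA_B$ be the span of all iterated brackets of letters which use each letter of $B$ once. Its members are called \emph{Lie elements} with support $B$. A cyclic ordering $c$ of $B$ can be written uniquely as $(b_1,\ldots,b_k)$ with $b_1=\min B$, and we set
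\begin{equation}\label{eq:lc}
\ell_c=[\ldots[[b_1,b_2],b_3],\ldots,b_k].
\end{equation}
Brackets nested in this way are called left-normed.

Choose an arbitrary basis in each $\cL_B$ and call the basis elements \emph{blocks}. Choose also a total order on the set of all blocks. A \emph{configuration} $\pi$ is a set of blocks with pairwise disjoint supports. We write $\supp\pi$ for the union of these supports, $|\pi|$ for the number of blocks, and $e_\pi\in\cA_{\supp\pi}$ for the product of the blocks in increasing order. Here $e_\emptyset=1$.

\begin{lemma}\label{lem:pbw}
\begin{enumerate}
\item[(i)] The elements $\ell_c$, where $c$ runs over the cyclic orderings of $B$, form a basis of $\cL_B$.
\item[(ii)] If $\ell$ is a block with support disjoint from $\supp\pi$, then $e_\pi\ell-e_{\pi\cup\{\ell\}}$ is a linear combination of elements $e_{\pi'}$ with $|\pi'|\le|\pi|$.
\item[(iii)] The elements $e_\pi$ with $\supp\pi=B$ form a basis of $\cA_B$.
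\end{enumerate}
\end{lemma}

\begin{proof}
By antisymmetry and the Jacobi identity
\[
[a,[b,b']]=[[a,b],b']-[[a,b'],b],
\]
every iterated bracket is a linear combination of left-normed brackets starting with a prescribed entry. So the $\ell_c$ span $\cL_B$. They are independent, because $b_1b_2\ldots b_k$ is the only word in the expansion of $\ell_c$ which starts with $b_1$. This proves (i).

Since $ab=ba+[a,b]$, reordering a product of $m$ Lie elements changes it by a sum of products of $m-1$ Lie elements. By induction on $m$, every product of $m$ Lie elements is a linear combination of $e_\pi$ with $|\pi|\le m$. These two facts give (ii).

Letters are Lie elements, so the $e_\pi$ with $\supp\pi=B$ span $\cA_B$. By (i), their number equals the number of ways to partition $B$ and order each part cyclically. This is $|B|!=\dim\cA_B$, and (iii) follows.
\end{proof}

\subsection{Splitting into two subalgebras}\label{sec:trees}
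We consider planar binary trees whose leaves are distinct letters, and write $\supp\tr$ for the set of leaves of a tree $\tr$. Suppose that every such tree has been given a colour, $1$ or $2$. Define \emph{admissible} trees recursively as follows. Single letters are admissible. A tree $\tr=(\tr',\tr'')$ is admissible if $\tr'$ is admissible of colour $2$ and $\tr''$ is admissible of colour $1$.

Let $\cT_i$ be the set of admissible trees of colour $i$. We attach Lie elements to trees by letting $\ell_\tr$ be the letter itself for a single leaf, and $\ell_{(\tr',\tr'')}=[\ell_{\tr'},\ell_{\tr''}]$. Let $\cL^i_B\subset\cL_B$ be the span of all iterated brackets of elements $\ell_{\tr_1},\ldots,\ell_{\tr_m}$, $m\ge1$, where $\tr_1,\ldots,\tr_m\in\cT_i$ have supports which partition $B$.

\begin{lemma}\label{lem:lazard}
For every colouring and every $B\neq\emptyset$ we have $\cL_B=\cL_B^1+\cL_B^2$.
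\end{lemma}

\begin{proof}
We show by induction on $m$ that every iterated bracket of $\ell_{\tr_1},\ldots,\ell_{\tr_m}$ lies in $\cL_B^1+\cL^2_B$ whenever the trees are admissible and their supports partition $B$. This suffices, since letters are admissible.

We may assume that the bracket is left-normed, with entries in the order $\ell_{\tr_1},\ldots,\ell_{\tr_m}$. If all the trees have the same colour, there is nothing to prove. Otherwise let $\tr_j$ be the first tree whose colour differs from that of $\tr_1$. The map $a\mapsto[a,\ell_{\tr_j}]$ is a derivation. So our bracket is the sum, over $i<j$, of the brackets obtained by deleting the entry $\ell_{\tr_j}$ and replacing $\ell_{\tr_i}$ by $[\ell_{\tr_i},\ell_{\tr_j}]$. As $\tr_i$ and $\tr_j$ have different colours, $[\ell_{\tr_i},\ell_{\tr_j}]=\pm\ell_\tr$ for an admissible tree $\tr$. Each term therefore has $m-1$ admissible entries, and the induction hypothesis applies.
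\end{proof}

\subsection{Thinning and decreasing events}
For $t\ge0$ let $\Pi_t$ be a Poisson process with intensity $t\Lambda$, so that $\Pi_1$ has the law of $\Pi$.

\begin{lemma}\label{lem:ifra}
For every measurable decreasing set $\cD$ and every $\gamma\in(0,1)$,
\[
\bbP(\Pi_\gamma\in\cD)\ge\bbP(\Pi_1\in\cD)^\gamma .
\]
\end{lemma}

\begin{proof}
Regard collections of cycles as point measures, and put $P_tf(\pi)=\bbE f(\pi+\Pi_t)$. Since $\Lambda$ is finite, $P_t=e^{tA}$ on bounded measurable functions, with the bounded generator
\[
Af(\pi)=\int\big(f(\pi+\delta_c)-f(\pi)\big)\Lambda(\ud c).
\]
Fix $\varepsilon>0$ and let $f=\varepsilon+\mathbf 1_\cD$. For $t\in[0,1]$ the function $f_t=P_{1-t}f$ is at least $\varepsilon$, and it does not increase when a cycle is added. The function $\Phi(t)=P_{\gamma t}(f_t^\gamma)(\emptyset)$ satisfies
\[
\Phi'(t)=\gamma P_{\gamma t}\big(A(f_t^\gamma)-f_t^{\gamma-1}Af_t\big)(\emptyset),
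\]
and, because $\gamma<1$,
\[
\big(A(f_t^\gamma)-f_t^{\gamma-1}Af_t\big)(\pi)
=\int f_t(\pi+\delta_c)\big(f_t(\pi+\delta_c)^{\gamma-1}-f_t(\pi)^{\gamma-1}\big)\Lambda(\ud c)\ge0 .
\]
Hence $\bbE f(\Pi_\gamma)^\gamma=\Phi(1)\ge\Phi(0)=(\bbE f(\Pi_1))^\gamma$. It remains to let $\varepsilon\to0$.
\end{proof}

\section{Construction of a decreasing event}\label{sec:event}

\subsection{Standard configurations}
Let $\cF$ be any family of non-empty subsets of $I$. A word $b_1\ldots b_k$ is \emph{good} if $\{b_1,\ldots,b_j\}\in\cF$ for all $1\le j\le k$, and \emph{bad} otherwise. The empty word is good. Let $q(B)$ be the number of good words in $\cA_B$, and let $\cW_B$ be the span of the bad ones. Then $\dim\cA_B/\cW_B=q(B)$. Moreover,
\begin{equation}\label{eq:ideal}
\cW_B\,\cA_{B'}\subset\cW_{B\cup B'}\ \text{ if }B\cap B'=\emptyset,
\qquad
\cW_B=\cA_B\ \text{ if }\emptyset\ne B\notin\cF .
\end{equation}

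For distinct configurations we write $\pi'\prec\pi$ if $|\pi'|<|\pi|$, or if $|\pi'|=|\pi|$ and the largest block of the symmetric difference belongs to $\pi$. This is a total order. It is preserved when the same block, with support disjoint from both supports, is added to $\pi'$ and $\pi$. We call a configuration $\pi$ with support $B$ \emph{standard} if
\begin{equation}\label{eq:standard}
e_\pi\notin\cW_B+\operatorname{span}\{e_{\pi'}:\ \supp\pi'=B,\ \pi'\prec\pi\}.
\end{equation}

\begin{lemma}\label{lem:standard}
For any choice of the blocks and of their order, the following holds.
\begin{enumerate}
\item[(i)] The elements $e_\pi$, for standard $\pi$ with support $B$, form a basis of $\cA_B$ modulo $\cW_B$. In particular, there are $q(B)$ of them.
\item[(ii)] Every subset of a standard configuration is standard.
\item[(iii)] The support of a non-empty standard configuration belongs to $\cF$.
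\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pbw}(iii) and induction along $\prec$, the standard $e_\pi$ span $\cA_B$ modulo $\cW_B$. If a non-trivial linear combination of them belonged to $\cW_B$, its largest term would violate \eqref{eq:standard}. This proves (i). Statement (iii) follows from the second part of \eqref{eq:ideal}.

For (ii), suppose that $\pi$ is not standard, and let $\ell$ be a block with support disjoint from $B=\supp\pi$. We must show that $\pi\cup\{\ell\}$ is not standard. Write
\[
e_\pi=w+\sum_{\pi'\prec\pi}r_{\pi'}e_{\pi'},\qquad w\in\cW_B,\quad r_{\pi'}\in\bbR,
\]
where all $\pi'$ have support $B$. Multiply on the right by $\ell$. Since $|\pi'|\le|\pi|$, Lemma \ref{lem:pbw}(ii) gives
\[
e_{\pi\cup\{\ell\}}=w\ell+\sum_{\pi'\prec\pi}r_{\pi'}e_{\pi'\cup\{\ell\}}+R,
\]
where $R$ is a linear combination of $e_{\pi''}$ with $|\pi''|\le|\pi|$. All the configurations $\pi'\cup\{\ell\}$ and $\pi''$ precede $\pi\cup\{\ell\}$. By \eqref{eq:ideal}, $w\ell\in\cW_{B\cup\supp\ell}$. Hence $\pi\cup\{\ell\}$ is not standard.
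\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}
Let $\pi$ be a finite collection of cycles whose labels are all distinct. Take for $I$ the set of these labels, with the order of $[0,1]$. Let $\cF$ consist of the non-empty $B\subset I$ such that $x$ plus the sum of the steps with labels in $B$ belongs to $K$. Take the elements \eqref{eq:lc} as blocks, ordered lexicographically by the sequences $(b_1,\ldots,b_k)$. Then $\pi$ is identified with a configuration with support $I$.

We let $\cD$ be the set of those $\pi$ for which this configuration is standard. Collections with a repeated label are not in $\cD$.

Membership in $\cD$ is determined by finitely many order relations between the labels and finitely many conditions on sums of steps. So $\cD$ is measurable, and it does not depend on $\mu$. Condition \eqref{eq:standard} involves only subsets of $B$, and so it is not affected by the presence of other letters. Lemma \ref{lem:standard} therefore shows that $\cD$ is decreasing, and that $x+S(\pi)\in K$ for non-empty $\pi\in\cD$.

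Let $U(1),U(2),\ldots$ be uniform on $[0,1]$, independent of each other and of the walk. Write $[n]=\{1,\ldots,n\}$. For a permutation $\rho$ of $[n]$, let $\pi_\rho$ be the collection of its cycles, with each entry $i$ replaced by $(X(i),U(i))$. There are $n!/(k_1\cdots k_m)$ permutations of $[n]$ equipped with an ordering of their cycles such that the successive lengths are $k_1,\ldots,k_m$. Expanding according to the number $m$ of cycles and their lengths, we get for every measurable $f\ge0$ and $t>0$,
\begin{equation}\label{eq:expansion}
\bbE f(\Pi_t)=(1-s)^t\sum_{n\ge0}\frac{s^n}{n!}\,\bbE\sum_{\rho}t^{|\pi_\rho|}f(\pi_\rho),
\end{equation}
where $\rho$ runs over the permutations of $[n]$.

From now on we identify the letter $i$ with the label $U(i)$ and put
\begin{equation}\label{eq:F}
X(B)=\sum_{i\in B}X(i),\qquad\cF=\{B\ne\emptyset:\ x+X(B)\in K\}.
\end{equation}
By Lemma \ref{lem:standard}(i), almost surely exactly $q([n])$ permutations $\rho$ satisfy $\pi_\rho\in\cD$. For all $\rho$ we have $L(\pi_\rho)=n$ and $S(\pi_\rho)=S(n)$. The word $12\ldots n$ is good if and only if $\tau_x>n$. By exchangeability,
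\begin{equation}\label{eq:exch}
\bbE\big[q([n]);\ S(n)\in\ud z\big]=n!\,\bbP(\tau_x>n,\ S(n)\in\ud z).
\end{equation}
Now \eqref{eq:poisson} follows from \eqref{eq:expansion} with $t=1$.\qed

\section{Wiener--Hopf inequalities}\label{sec:ineq}

\subsection{Preliminary estimates}
Fix a family $\cF$ and a colouring as in Subsection \ref{sec:trees}. For $i=1,2$, let $q_i(B)$ be the number of sequences $(\tr_1,\ldots,\tr_m)$ in $\cT_i$, of any length, whose supports partition $B$ and satisfy
\begin{equation}\label{eq:goodseq}
\supp\tr_1\cup\ldots\cup\supp\tr_j\in\cF,\qquad j=1,\ldots,m .
\end{equation}
In particular, $q_i(\emptyset)=1$. A configuration is \emph{of type $i$} if each of its blocks lies in one of the spaces $\cL^i_{B'}$.

\begin{lemma}\label{lem:type}
For any choice of the blocks and of their order, there are at most $q_i(B)$ standard configurations of type $i$ with support $B$.
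\end{lemma}

\begin{proof}
If $\pi$ is of type $i$, then expanding all brackets shows that $e_\pi$ is a linear combination of products $\ell_{\tr_1}\cdots\ell_{\tr_m}$ with $\tr_j\in\cT_i$. By \eqref{eq:ideal}, such a product lies in $\cW_B$ unless \eqref{eq:goodseq} holds. So these $e_\pi$ span a space of dimension at most $q_i(B)$ modulo $\cW_B$. By Lemma \ref{lem:standard}(i), the standard ones are linearly independent modulo $\cW_B$.
\end{proof}

\begin{lemma}\label{lem:product}
For every $B\subset I$,
\[
q(B)\le\sum_{B'\subset B}q_1(B')\,q_2(B\setminus B').
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lazard} we may choose the basis of each $\cL_{B'}$ inside $\cL^1_{B'}\cup\cL^2_{B'}$. Every standard configuration with support $B$ is then a disjoint union of a configuration of type $1$ and one of type $2$. Both are standard by Lemma \ref{lem:standard}(ii). The claim follows from Lemmas \ref{lem:standard}(i) and \ref{lem:type}.
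\end{proof}

We shall use the random family \eqref{eq:F} together with two random colourings of the trees with leaves in $\mathbb N$. Both colourings have the following properties. The joint law of the increments and the colours is invariant under permutations of the letters. The increments and colours belonging to pairwise disjoint sets of letters are independent.

For such a colouring define the measures
\[
\nu_i^{(n)}=\frac{s^n}{n!}\,\bbE\sum_{\tr\in\cT_i,\ \supp\tr=[n]}\delta_{S(n)},\qquad\nu_i=\sum_{n\ge1}\nu_i^{(n)} .
\]
In both cases $\nu_i$ will turn out to have mass less than one. There are $n!/(k_1!\cdots k_m!)$ ordered partitions of $[n]$ into sets of sizes $k_1,\ldots,k_m$. Condition \eqref{eq:goodseq} says that the partial sums of $X(\supp\tr_1),\ldots,X(\supp\tr_m)$ lie in $K-x$. By the two properties above,
\begin{equation}\label{eq:gnu}
\sum_{n\ge0}\frac{s^n}{n!}\,\bbE\big[q_i([n]);\ S(n)\in\ud z\big]=g_{\nu_i}(\ud z).
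\end{equation}

\subsection{Proof of Theorem \ref{thm:walk}}
Both statements are trivial for $\mu=0$, so let $\mu=s\,\bbP(X\in\cdot)$ with $s\in(0,1)$.
\medskip

\noindent\textit{1.\ Proof of (a).} The assumption means that
\begin{equation}\label{eq:fact}
\mu_1+\mu_2=\mu+\mu_2*\mu_1 .
\end{equation}
Let $h\colon\bbR^d\to[0,1]$ be a density of $\mu_1$ with respect to $\mu_1+\mu_2$. Attach to the trees variables $V_\tr$ which are uniform on $(0,1)$, independent of each other and of the walk. Give $\tr$ colour $1$ if $V_\tr<h(X(\supp\tr))$, and colour $2$ otherwise.

Whether $\tr$ is admissible does not depend on $V_\tr$. Decomposing admissible trees at the root, we obtain
\[
\nu_1^{(n)}=h\,\kappa^{(n)},\qquad\nu_2^{(n)}=(1-h)\,\kappa^{(n)},
\]
where
\[
\kappa^{(1)}=\mu,\qquad\kappa^{(n)}=\sum_{k=1}^{n-1}\nu_2^{(k)}*\nu_1^{(n-k)},\quad n\ge2 .
\]
We claim that $\sum_{k\le n}\nu_i^{(k)}\le\mu_i$ for $i=1,2$ and all $n\ge0$. This is trivial for $n=0$. If it holds for $n$, then by \eqref{eq:fact},
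\[
\sum_{k\le n+1}\kappa^{(k)}\le\mu+\mu_2*\mu_1=\mu_1+\mu_2 .
\]
Multiplying by $h$ and by $1-h$ gives the claim for $n+1$. Thus $\nu_i\le\mu_i$, and therefore $g_{\nu_i}\le g_{\mu_i}$.

Now apply Lemma \ref{lem:product} with $B=[n]$. The pairs $(q_1(B'),X(B'))$ and $(q_2(B\setminus B'),X(B\setminus B'))$ are independent. Multiply by $s^n/n!$, take expectations on $\{S(n)\in\ud z\}$ and sum over $n$. By \eqref{eq:exch} and \eqref{eq:gnu},
\[
g_\mu\le g_{\nu_1}*g_{\nu_2}\le g_{\mu_1}*g_{\mu_2}.
\]

\noindent\textit{2.\ Proof of (b).} Let $Y(1),Y(2),\ldots$ be independent of each other and of all $X(i)$ and $U(i)$. Let their common law $\eta$ be a Cauchy law, shifted so that $\eta((0,\infty))=\gamma$. Put $Y(B)=\sum_{i\in B}Y(i)$. As $Y(B)/|B|$ has law $\eta$,
\begin{equation}\label{eq:gamma}
\bbP(Y(B)>0)=\gamma\qquad\text{for every finite }B\ne\emptyset .
\end{equation}
Give a tree $\tr$ colour $1$ if $Y(\supp\tr)>0$, and colour $2$ otherwise.

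We first identify $\nu_1$. Consider the formal power series in $z$, with measures on $\bbR$ as coefficients,
\[
\chi_i=\sum_{n\ge1}\frac{z^n}{n!}\,\bbE\sum_{\tr\in\cT_i,\ \supp\tr=[n]}\delta_{Y([n])},\qquad i=1,2 .
\]
Decomposition at the root gives $\chi_1+\chi_2=z\eta+\chi_2*\chi_1$, that is, $\delta_0-z\eta=(\delta_0-\chi_1)*(\delta_0-\chi_2)$. Taking logarithms,
\[
\sum_{k\ge1}\frac{\chi_1^{*k}}k+\sum_{k\ge1}\frac{\chi_2^{*k}}k=\sum_{n\ge1}\frac{z^n\eta^{*n}}n .
\]
The first sum is carried by $(0,\infty)$ and the second by $(-\infty,0]$. Evaluating on $(0,\infty)$ and using \eqref{eq:gamma}, we find that $\chi_1(\bbR)=1-(1-z)^\gamma$. The colours are independent of the walk, so $\nu_1^{(n)}=a_n\mu^{*n}$ with $a_n$ as in \eqref{eq:sibuya}. Hence
\begin{equation}\label{eq:nu1}
\nu_1=\mu^{(\gamma)} .
\end{equation}

A set $B$ with $Y(B)>0$ cannot be partitioned into supports of trees of colour $2$. For such a set $\cL_B^2=\{0\}$, and Lemma \ref{lem:lazard} gives $\cL_B=\cL_B^1$. We now take the blocks and the order used in the definition of $\cD$. If $Y(B)>0$ for the support $B$ of every cycle of $\rho$, then $\pi_\rho$ is of type $1$. Given all $X(i)$ and $U(i)$, this event has probability $\gamma^{|\pi_\rho|}$, by \eqref{eq:gamma} and the disjointness of the cycles. Lemma \ref{lem:type} thus yields
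\[
\bbE\,q_1([n])\ge\bbE\sum_\rho\gamma^{|\pi_\rho|}\mathbf 1\{\pi_\rho\in\cD\}.
\]
Multiply by $s^n/n!$ and sum over $n$. By \eqref{eq:gnu}, \eqref{eq:nu1} and \eqref{eq:expansion},
\[
G_{\mu^{(\gamma)}}\ge(1-s)^{-\gamma}\,\bbP(\Pi_\gamma\in\cD).
\]
Finally, Lemma \ref{lem:ifra} and Theorem \ref{thm:poisson} give
\[
\bbP(\Pi_\gamma\in\cD)\ge\bbP(\Pi_1\in\cD)^\gamma=\big((1-s)G_\mu\big)^\gamma,
\]
and the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm:levy}}\label{sec:levy}
Let $\tau$ be the time at which $x+Z(T(t))$ leaves $D$ or is killed. For $\lambda>0$, the process with exponent $\phi(\lambda+\Psi)$ is obtained from $Z\circ T$ by killing with the multiplicative functional $e^{-\lambda T(t)}$. Therefore
\begin{equation}\label{eq:esscher}
u_{\phi(\lambda+\cdot)}(x)=\int_0^\infty\bbE\big[e^{-\lambda T(t)};\ \tau>t\big]\ud t,
\end{equation}
which increases to $u_\phi(x)$ as $\lambda\downarrow0$. The shift by $\lambda$ commutes with products and powers. So we may assume that all Bernstein functions involved are strictly positive at zero.

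Write $\phi(v)=\phi(0)+bv+\int(1-e^{-vy})\,m(\ud y)$. For $r>0$ the function
\[
1-\frac{\phi(r(1-z))}{\phi(r)}=\frac1{\phi(r)}\Big(brz+\int e^{-ry}(e^{ryz}-1)\,m(\ud y)\Big)
\]
is a power series in $z$ with non-negative coefficients, whose sum is $1-\phi(0)/\phi(r)<1$. Let $\mu_{\phi,r}$ be the measure obtained by replacing each $z^n$ with the law of $Z(n/r)$. By construction,
\begin{equation}\label{eq:mult}
\delta_0-\mu_{\phi_1\phi_2,r}=(\delta_0-\mu_{\phi_1,r})*(\delta_0-\mu_{\phi_2,r}),
\qquad\mu_{\phi^\gamma,r}=(\mu_{\phi,r})^{(\gamma)} .
\end{equation}

Put $\varrho(y)=\min\{1,\dist(y,D^c)\}$. For $k$ so large that $\varrho(x)>1/k$, let
\[
v_\phi(k,r)=G_{\mu_{\phi,r}}/\phi(r),\quad\text{computed for the set }K=\{\varrho\ge1/k\}.
\]
By \eqref{eq:mult} and Theorem \ref{thm:walk},
\[
v_{\phi_1\phi_2}(k,r)\le v_{\phi_1}(k,r)\,v_{\phi_2}(k,r),\qquad v_{\phi^\gamma}(k,r)\ge v_\phi(k,r)^\gamma .
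\]
It is therefore enough to prove that, whenever $\phi(0)>0$,
\begin{equation}\label{eq:approx}
\lim_{k\to\infty}\liminf_{r\to\infty}v_\phi(k,r)=\lim_{k\to\infty}\limsup_{r\to\infty}v_\phi(k,r)=u_\phi(x).
\end{equation}

Let $Z_r$ be the compound Poisson process which makes steps according to the intensity $\phi(r)\mu_{\phi,r}$, and put $m_r(t)=\inf_{t'\le t}\varrho(x+Z_r(t'))$. If $Z_r$ is killed at rate $\phi(0)$, then steps and killing occur at total rate $\phi(r)$. Hence
\[
v_\phi(k,r)=\int_0^\infty e^{-\phi(0)t}\,\bbP(m_r(t)\ge1/k)\,\ud t .
\]
The exponent of $Z_r$ is $\phi(r(1-e^{-\Psi/r}))-\phi(0)$, which converges pointwise to $\phi(\Psi)-\phi(0)$. By \cite[Corollary VII.3.6]{JS}, $Z_r$ converges weakly in the Skorohod space to the L\'evy process $Z_\infty$ with the latter exponent. This process has no fixed discontinuities, so $m_r(t)$ converges in law to $m_\infty(t)$ for each $t$. Consequently,
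\[
\bbP(m_\infty(t)>1/k)\le\liminf_{r\to\infty}\bbP(m_r(t)\ge1/k)
\le\limsup_{r\to\infty}\bbP(m_r(t)\ge1/k)\le\bbP(m_\infty(t)>0).
\]
By quasi-left continuity, the exit times of $x+Z_\infty$ from the open sets $\{\varrho>1/k\}$ increase almost surely to the exit time from $D$. Thus $\bbP(m_\infty(t)>0)$ is the probability that $x+Z_\infty$ stays in $D$ during $[0,t]$, and
\[
u_\phi(x)=\int_0^\infty e^{-\phi(0)t}\,\bbP(m_\infty(t)>0)\,\ud t .
\]
Fatou's lemma in both directions and monotone convergence now give \eqref{eq:approx}.\qed

\section{The index of a cone}\label{sec:index}
In this section we prove Theorem \ref{thm:index}. We use the following facts about the isotropic $\alpha$-stable process, $\Psi(\xi)=|\xi|^\alpha$, in an open cone $K$. By \cite[Theorem 4.1]{BB},
\begin{equation}\label{eq:BB}
\theta_x(|\cdot|^\alpha)=\beta(K,\alpha)/\alpha<1,\qquad x\in K .
\end{equation}
The Martin kernel $M$ is non-negative, homogeneous of degree $\beta$ and $\alpha$-harmonic in $K$ \cite[Theorem 3.2]{BB}. It is therefore smooth and strictly positive in $K$, and $\Delta^{\alpha/2}M=0$ there pointwise, see \cite{BoBy}.

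\subsection{Monotonicity in $\alpha$}
We first prove \eqref{eq:theta}. Let $T$ be the subordinator with Laplace exponent $v^\gamma$, and let $\tau$ be the exit time of $x+Z(T(t))$ from $D$. If $\theta_x(\Psi^\gamma)=0$, there is nothing to prove. Otherwise fix $0<r<r'<\min\{1,\theta_x(\Psi^\gamma)\}$. Then $\bbP(\tau>t)\le Ct^{-r'}$, while $\bbE e^{-\lambda T(t)}=e^{-t\lambda^\gamma}$. Taking a weighted geometric mean of these two bounds, with $\varepsilon=1-r/r'$, we get
\[
\bbE\big[e^{-\lambda T(t)};\ \tau>t\big]\le C_1t^{-r}e^{-\varepsilon t\lambda^\gamma}.
\]
Apply Theorem \ref{thm:levy}(b) with $\phi(v)=\lambda+v$. In view of \eqref{eq:esscher},
\begin{align*}
\Big(\frac{\bbP(\tau_x^Z>1/\lambda)}{e\lambda}\Big)^\gamma
&\le\Big(\int_0^\infty e^{-\lambda t}\,\bbP(\tau_x^Z>t)\,\ud t\Big)^\gamma\\
&\le\int_0^\infty\bbE\big[e^{-\lambda T(t)};\ \tau>t\big]\ud t\le C_2\lambda^{-\gamma(1-r)} .
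\end{align*}
Hence $\bbP(\tau_x^Z>t)\le C_3t^{-r}$ for all $t>0$, so that $\theta_x(\Psi)\ge r$. This proves \eqref{eq:theta}.

Let now $D=K$ be an open cone. Taking $\Psi(\xi)=|\xi|^\alpha$ in \eqref{eq:theta} and using \eqref{eq:BB}, we obtain
\[
\frac{\beta(K,\gamma\alpha)}{\gamma\alpha}\le\frac{\beta(K,\alpha)}{\alpha},\qquad0<\gamma<1,
\]
which is the asserted monotonicity.

Taking $\Psi(\xi)=|\xi|^2$ and $\gamma=\alpha/2$ gives $\beta(K,\alpha)/\alpha\le\theta_x(|\cdot|^2)$ for every $x\in K$. By the variational definition of $\lambda_1(\Sigma)$, for each $\varepsilon>0$ there is a cone $K'\subset K$ with a smooth connected cross-section and $p(K')\le p(K)+\varepsilon$. For $x\in K'$, the Brownian exponent in $K$ is at most that in $K'$, which equals $p(K')/2$ by \cite{DeB87,BS}. This proves the last inequality in \eqref{eq:range}.

\subsection{The limit as $\alpha\to0$}
Write $\sigma=\sigma(K)$. It remains to show that $\beta(K,\alpha)/\alpha\to1-\sigma$.
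\medskip

\noindent\textit{1.\ Lower bound.} Apply Theorem \ref{thm:poisson} to the walk $S(n)=Z(n)$, where $Z$ is isotropic $\alpha$-stable and $x\in K$. Since $\cD$ is decreasing, on the event $\{\Pi\in\cD\}$ the sum over each single cycle lies in $K-x$. Hence
\[
(1-s)G_\mu=\bbP(\Pi\in\cD)\le\exp\Big(-\sum_{k\ge1}\frac{s^k}k\,\bbP(x+Z(k)\notin K)\Big).
\]
By scaling and the continuity of translations in $L^1$,
\[
\bbP(x+Z(k)\notin K)=\bbP(k^{-1/\alpha}x+Z(1)\notin K)\to1-\sigma,\quad k\to\infty .
\]
For $s=1-1/n$ we have $(1-s)G_\mu\ge(1-e^{-1})\bbP(\tau_x>n)$. It follows that
\[
\bbP(\tau^Z_x>n)\le\bbP(\tau_x>n)\le n^{-(1-\sigma)+o(1)} .
\]
By \eqref{eq:BB}, $\beta(K,\alpha)/\alpha\ge1-\sigma$ for all $\alpha$.
\medskip

\noindent\textit{2.\ Upper bound.} Fix $a\in(1-\sigma,1)$. Choose a smooth function $\psi\colon\mathbb S^{d-1}\to[0,1]$ with compact support in $\Sigma$ whose mean $\bar\psi$ over the sphere exceeds $1-a$. Put
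\[
f(y)=|y|^{a\alpha}\psi(y/|y|),\qquad f(0)=0 .
\]
For $\alpha\le1/2$ and $|y|=1$, the value $\Delta^{\alpha/2}f(y)$ is a positive multiple of
\[
J(y)=\alpha\int_0^\infty\int_{\mathbb S^{d-1}}\big(f(y+r\zeta)-f(y)\big)\,\ud\zeta\,\frac{\ud r}{r^{1+\alpha}},
\]
where $\ud\zeta$ is the normalised surface measure. Uniformly in $y$, $\zeta$ and $\alpha$, we have $|f(y+r\zeta)-f(y)|\le Cr$ for $r\le2$, and $f(y+r\zeta)=r^{a\alpha}(\psi(\zeta)+O(1/r))$ for $r>2$. Consequently, uniformly in $|y|=1$,
\[
J(y)=\frac{2^{-\alpha(1-a)}}{1-a}\,\bar\psi-2^{-\alpha}\psi(y)+O(\alpha).
\]
Since $\bar\psi/(1-a)>1\ge\psi(y)$, for all sufficiently small $\alpha$ we get $J>0$ on the sphere. By homogeneity, $\Delta^{\alpha/2}f>0$ on $\bbR^d\setminus\{0\}$.

Suppose that $\beta>a\alpha$ for such an $\alpha$. The set $\{f\ge1\}$ is a closed subset of $K\setminus\{0\}$, and $M(y)\ge c|y|^\beta$ on it. On this set the function $(f-1)/M$ is continuous, positive somewhere, and tends to zero at infinity. So it attains a positive maximum $C_0$ at some point $y_0$. The function $w=C_0M-f+1$ is then non-negative on $\bbR^d$ and vanishes at $y_0$, whence $\Delta^{\alpha/2}w(y_0)\ge0$. On the other hand,
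\[
\Delta^{\alpha/2}w(y_0)=-\Delta^{\alpha/2}f(y_0)<0,
\]
a contradiction. Therefore $\beta(K,\alpha)/\alpha\le a$ for all small $\alpha$. Letting $a\downarrow1-\sigma$ completes the proof of Theorem \ref{thm:index}.\qed

\end{document}
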